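\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Div}{Div}
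\DeclareMathOperator{\Frac}{Frac}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem*{theConj}{Conjecture}
\newtheorem*{theThm}{Theorem}

\title[Automorphic $\LI$-invariants in different degrees]{Automorphic L-invariants in different cohomological degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $PGL_2$ of parallel weight $2$ over a number field $F$ which is Steinberg at a prime $\p$. Gehrmann attached to $\pi$ an $\LI$-invariant in each cohomological degree, and deduced from a conjecture of Venkatesh that these invariants essentially agree.

We prove this agreement unconditionally for every field with at most two complex places. The stronger form of Gehrmann's conjecture, an identity of operators, is proved if $F$ has at most one complex place or has degree at most four. Over an arbitrary number field we show that the lowest and the highest degree give the same $\LI$-invariant, and that Venkatesh's conjecture is needed only in the lower half of the range of degrees.
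\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A cusp form of parallel weight $2$ on $PGL_2$ over a number field $F$ with $s$ complex places contributes to $s+1$ consecutive degrees of cohomology. If the form is Steinberg at a prime $\p$ above $p$, each of these degrees has its own $p$-adic periods.

Take for example a totally complex quartic field $F$ and a newform $f$ with rational Hecke eigenvalues. The locally symmetric space has dimension six. The $f$-parts $V^0,V^1,V^2$ of its cohomology in degrees $2,3,4$ have dimensions $1,2,1$. Given a continuous homomorphism $\ell\colon F_\p^\ast\to\Q_p$, the construction of Darmon \cite{D} and Spie\ss~\cite{Sp}, as extended by Gehrmann in \cite{Ge}, produces an endomorphism $L_\ell$ of each $V^i$. Its determinant is the $i$-th automorphic $\LI$-invariant. So we obtain two numbers and a $2\times2$ matrix. Gehrmann conjectures that the two numbers coincide and that the matrix is the corresponding scalar. The main theorem of \cite{Ge} proves this, and its analogue for every $F$, under the hypothesis that $V^0$ generates $\bigoplus V^i$ over Venkatesh's derived Hecke algebra $\tilde\T$ (cf.~\cite{Ve}).

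It turns out that one can compare the degrees without having any operator that maps one to another. In our example there are two steps. First, $L_\ell$ is self-adjoint for a version of the Poincar\'e pairing. Hence it acts by the same number on $V^0$ and $V^2$, and it is a scalar on the symplectic plane $V^1$. Second, an Euler characteristic argument shows that $L_\ell$ has the same characteristic polynomial on $V^1$ as on $V^0\oplus V^2$. Together these prove the conjecture for $f$.

In general there is an operator $L_\ell^{i,\epsilon}$ on a space $V^{i,\epsilon}$ of dimension $\binom si$ for each $0\le i\le s$ and each sign character $\epsilon$. Gehrmann's conjecture has four parts, recalled in Section \ref{operators}. Parts (I) and (III) state that the determinants are independent of $i$ (up to the obvious power) and of $\epsilon$. Parts (II) and (IV) are the corresponding statements for the operators. Write $\bar\epsilon$ for the sign character which differs from $\epsilon$ at every real place. We prove the following.

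\begin{theThm}
Let $F$ be any number field.
\begin{enumerate}[(a)]
\item The operator $L_\ell^{s-i,\bar\epsilon}$ is the transpose of $L_\ell^{i,\epsilon}$. If $s\geq1$, then
$$\prod_{i\text{ even}}\det(X-L_\ell^{i,\epsilon})=\prod_{i\text{ odd}}\det(X-L_\ell^{i,\epsilon}).$$
\item The $\LI$-invariants of the lowest and of the highest degree are equal, for all choices of signs.
\item If $s\le2$, then Conjectures (I) and (III) hold. If $s\le1$ or $[F:\Q]\le4$, then all of Conjectures (I)--(IV) hold.
\item If $V^{i,\epsilon}=\tilde\T_i\cdot V^{0,\epsilon}$ for all $\epsilon$ and all $i<s/2$, then (I) and (III) hold. If this is true for all $i\le s/2$, then (I)--(IV) hold.
\end{enumerate}
\end{theThm}

This is not the full conjecture. For $s\geq3$ the intermediate degrees remain conditional. If $s=2$ and $F$ has a real place, we determine the characteristic polynomial of $L_\ell^{1,\epsilon}$ but do not exclude a Jordan block.

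Later work on the dependence on the degree uses $p$-adic families through the given form. Gehrmann and Rosso compare the two degrees of a Bianchi form in this way (cf.~\cite{GR}, Section 5). Barrera Salazar, Graham and Williams remove a smoothness assumption from that result in \cite{BGW}. They also treat $GL_n$ over $\Q$, assuming the non-abelian Leopoldt conjecture and a hypothesis on tangent vectors. This method sees only those $\ell$ which come from tangent vectors to the family. Moreover, the non-abelian Leopoldt conjecture is known in general only in defect at most one, which here means $s\le1$. We borrow from \cite{GR} the idea of deforming a principal series representation, but we need no family through $f$. Nor do we use Galois representations, which are not known to exist for most of the fields in part (c).

If $F$ has real places, duality changes the sign character. To use it we must know that the lowest degree $\LI$-invariant is independent of the sign. For totally real fields this is due to Gehrmann--Rosso \cite{GR} and Spie\ss~\cite{Sp2}. For general fields, ordinary forms and the cyclotomic $\ell$, Gehrmann derived it in \cite{Ge2} from base change and a simultaneous non-vanishing hypothesis. We adapt his argument so that it applies to all $\ell$ and needs no hypothesis.

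Here is the plan of the article. Section \ref{recall} reviews the operators $L_\ell$. Section \ref{dualsec} proves their self-adjointness, and Section \ref{eulersec} the identity of characteristic polynomials. In Section \ref{extremesec} we compare the lowest and the highest degree. Parts (c) and (d) are deduced in Section \ref{mainsec} (see Theorem \ref{main}).

\bigskip
\textbf{General notations.} We fix a prime $p$ and an isomorphism $\overline{\Q}_p\cong\C$. The units of a ring $R$ are written $R^\ast$, and $M(\epsilon)$ is the twist of a module $M$ by a character $\epsilon$. We write $C(X,Y)$ for continuous maps and $\one_U$ for the characteristic function of a set $U$.

\section{The setup}\label{setup}
We work in the setting of \cite{Ge}. Thus $F$ is a number field with ring of integers $\OO$, with $r$ real and $s$ complex places. Put $q_0=r+s$. For a prime $\q$ let $\OO_\q$, $\varpi_\q$, $\ord_\q$ and $\mathcal N(\q)$ be the local ring of integers, a uniformizer, the valuation and the size of the residue field. Let $\A^{S,\infty}$ be the finite adeles away from $S$. We put $G=PGL_2$, $G_v=G(F_v)$ and $K_\q=G(\OO_\q)$, and let $I_\q\subseteq K_\q$ be the upper triangular Iwahori subgroup.

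A sign character is a locally constant character $\epsilon\colon G_\infty\to\{\pm1\}$. We also view it as a character of $F_\infty^\ast$ via $a\mapsto\diag(a,1)$. Let $\sgn$ be the sign character which is non-trivial at each real place, so that $\bar\epsilon=\epsilon\cdot\sgn$.

Let $\pi$ be a cuspidal automorphic representation of $G(\A)$ with non-zero cohomology for trivial coefficients, such that $\pi_\p$ is Steinberg for a fixed prime $\p\mid p$. As in \cite{Ge} its finite part is assumed to be defined over $\Q$. We write $\mathfrak f$ for its conductor and $\lambda_\q\in\Z$ for its Hecke eigenvalues. For a finite set $S$ of primes let $K^S\subseteq G(\A^{S,\infty})$ be the prime-to-$S$ part of $K_0(\mathfrak f)$.

For $K\subseteq G(\A^\infty)$ compact open let $X_K=G(F)\backslash G(\A)/KK_\infty^\circ$, an oriented orbifold of dimension $2q_0+s$. We use the following facts on $\mathcal H^{j,\epsilon}=\varinjlim_K\HH^j(X_K,\C)^\epsilon$ (see \cite{Ha}).
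\begin{enumerate}[(H1)]
\item The $G(\A^\infty)$-module $\mathcal H^{j,\epsilon}$ is the direct sum of a cuspidal and an Eisenstein part. For $j=q_0+i$ the cuspidal part consists of $\binom si$ copies of $\bigoplus_\sigma\sigma^\infty$, where $\sigma$ runs over the cuspidal representations with cohomology for trivial coefficients.
\item Each irreducible subquotient of the Eisenstein part, or of the cohomology of the Borel--Serre boundary, is a subquotient of the representation induced from the finite part of a Hecke character $\eta$ of the diagonal torus. The component $\eta_\infty$ lies in a finite set depending only on $F$.
\end{enumerate}

\section{Automorphic L-invariants}\label{recall}
\subsection{Extension classes}
We first write the extensions of \cite{Ge}, Section 3.1, as explicit cocycles. Let $\St_\p=C(\PP(F_\p),\Z)/\Z$. Its dual $\D=\Hom(\St_\p,\Z_p)$ is the module of $\Z_p$-valued measures on $\PP(F_\p)$ of total mass zero. It pairs with $C(\PP(F_\p),\Z_p)/\Z_p$.

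Let $\ell\colon F_\p^\ast\to\Z_p$ be a continuous homomorphism. Define a continuous function on the non-zero column vectors by $\Phi_\ell(x,y)=\ell(y)$ if $x/y\in\OO_\p$, and $\Phi_\ell(x,y)=\ell(x)$ otherwise. Then $\Phi_\ell(av)=\Phi_\ell(v)+\ell(a)$. For $g\in GL_2(F_\p)$ put
$$b_\ell(g)(v)=\Phi_\ell(g^{-1}v)-\Phi_\ell(v).$$
This is a continuous function on $\PP(F_\p)$. Modulo constants it depends only on the image of $g$ in $G_\p$, and it represents the class $b_\ell$ of \cite{Ge}. In the coordinate $x/y$ we have, modulo constants,
\begin{equation}\label{torus}
b_\ell(\diag(a,1))=\ell\cdot(\one_{\OO_\p}-\one_{a\OO_\p})+\ell(a)\one_{a\OO_\p}.
\end{equation}

\subsection{Cohomology of $PGL_2$}
Let $S$ be a finite set of primes, $K\subseteq G(\A^{S,\infty})$ a compact open subgroup and $M$ a $G(F)$-module. Let $\mathcal A(K;M)$ be the $G(F)$-module of all maps $G(\A^{S,\infty})/K\to M$, and put
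\begin{align*}
\HH^j(K,M)^\epsilon&=\HH^j(G(F),\mathcal A(K;M)(\epsilon)),\\
\HH^j_c(K,M)^\epsilon&=\HH^{j-1}(G(F),\Hom(\Div_0(\PP(F)),\mathcal A(K;M))(\epsilon)).
\end{align*}
The second group is the $j$-th cohomology of $G(F)$ relative to its Borel subgroup (see \cite{BE}). In particular there are cup products obeying the usual sign rules. For $S=\emptyset$ and $M=\C$ we recover $\HH^j(X_K,\C)^\epsilon$ and $\HH^j_c(X_K,\C)^\epsilon$.

Let $\T$ be the algebra generated by the $T_\q$ with $\q$ prime to $p\mathfrak f$ and to the level under consideration. If $N$ is a finitely generated $\Z_p$-module with an action of $\T$, let $N_\pi\subseteq N\otimes\Q_p$ be the generalized eigenspace for $T_\q\mapsto\lambda_\q$. The functor $N\mapsto N_\pi$ is exact.

Let $C^0$ be the module of $\Z_p$-valued functions on the vertices $G_\p/K_\p$ of the Bruhat--Tits tree. Let $C^1$ be the module of functions on the oriented edges $G_\p/I_\p$ which are odd under reversal. An edge $e$ has an origin $o(e)$, a target $t(e)$ and a ball $U_e\subseteq\PP(F_\p)$ of ends lying beyond it. There are exact sequences
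\begin{equation}\label{tree}
0\to\Z_p\to C^0\xrightarrow{d}C^1\to0,\qquad
0\to\D\xrightarrow{\ev}C^1\xrightarrow{d^\ast}C^0\to0.
\end{equation}
Here $df(e)=f(t(e))-f(o(e))$, $\ev(\mu)(e)=\mu(U_e)$ and $d^\ast u(v)=\sum_{o(e)=v}u(e)$. We denote their connecting homomorphisms by $\partial$ and $\partial'$. By Shapiro's lemma, $\HH^j(K,C^0)\otimes\Q_p$ is the cohomology of $X_{KK_\p}$. Likewise $\HH^j(K,C^1)\otimes\Q_p$ is the part of the cohomology of $X_{KI_\p}$ on which the Atkin--Lehner involution acts by $-1$. The sequences also show that $\HH^j(K,\D)$ and $\HH^j(K,\Z_p)$ are finitely generated.

\begin{Lem}\label{basic}
Let $K\subseteq K^\p$ be an open subgroup. The maps
$$\HH^j(K,\D)^\epsilon_\pi\xrightarrow{\ev}\HH^j(X_{KI_\p},\Q_p)^\epsilon_\pi\xrightarrow{\partial}\HH^{j+1}(K,\Z_p)^\epsilon_\pi$$
are isomorphisms. For each of the three spaces, the natural map from its compactly supported version is an isomorphism.
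\end{Lem}
\begin{proof}
By (H1), (H2) and strong multiplicity one, the eigenvalues of $\pi$ occur neither in the boundary cohomology nor at level $KK_\p$. The Atkin--Lehner involution acts by $-1$ on $\pi_\p^{I_\p}$. Now apply the long exact sequences of \eqref{tree}, with and without supports.
\end{proof}

\subsection{The conjecture}\label{operators}
For $K\subseteq K^\p$ open put
$$V_K^{i,\epsilon}=\HH^{q_0+i}(K,\D)_\pi^\epsilon,\qquad W_K^{i,\epsilon}=\HH^{q_0+i}(K,\Z_p)_\pi^\epsilon.$$
We drop the subscript if $K=K^\p$. By Lemma \ref{basic} the Hecke operators act on these spaces by scalars. So $V^{i,\epsilon}$ and $W^{i,\epsilon}$ are the eigenspaces considered in \cite{Ge}, and $\dim V^{i,\epsilon}=\binom si$. Define
$$c_\ell\colon V_K^{i,\epsilon}\too W_K^{i+1,\epsilon},\qquad c_\ell(x)=x\cup b_\ell.$$
This is linear in $\ell$, and we extend it to $\Q_p$-valued $\ell$. The direct limits over $K$ of source and target are isotypic for the absolutely irreducible representation $\pi^{\p,\infty}$, and $c_\ell$ commutes with $G(\A^{\p,\infty})$. Hence $c_\ell$ at level $K$ is a direct sum of $\dim(\pi^{\p,\infty})^K$ copies of $c_\ell$ at level $K^\p$, simultaneously for all $\ell$. The map $c_{\ord}=c_{\ord_\p}$ is an isomorphism in every degree by \cite{Ge}, Lemma 3.8.

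\begin{Def}
Let $L_\ell=L_\ell^{i,\epsilon}$ be the endomorphism $c_{\ord}^{-1}\circ c_\ell$ of $V^{i,\epsilon}$. We put
$$P_\ell^{i,\epsilon}(X)=\det(X-L_\ell^{i,\epsilon}),\qquad\LI_\ell^{(i)}(\pi,\p)^\epsilon=\det L_\ell^{i,\epsilon}.$$
\end{Def}

\begin{theConj}[Gehrmann]
For every $\ell$:
\begin{enumerate}[(I)]
\item $\LI_\ell^{(i)}(\pi,\p)^\epsilon=(\LI_\ell^{(0)}(\pi,\p)^\epsilon)^{\binom si}$;
\item $L_\ell^{i,\epsilon}$ is multiplication by $\LI_\ell^{(0)}(\pi,\p)^\epsilon$;
\item $\LI_\ell^{(i)}(\pi,\p)^\epsilon$ is independent of $\epsilon$;
\item all $L_\ell^{i,\epsilon}$ are multiplication by one and the same scalar.
\end{enumerate}
\end{theConj}

\section{Duality}\label{dualsec}
\subsection{A local identity}
The next lemma is a cohomological form of the symmetry of the period pairing of a Mumford curve (cf.~\cite{MD}).

\begin{Lem}\label{local}
Let $\ell\colon F_\p^\ast\to\Z_p$ be a continuous homomorphism. The two cocycles
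$$g\mapsto[\mu\otimes\nu\mapsto\mu(b_\ell(g))\,\nu]\quad\text{and}\quad g\mapsto[\mu\otimes\nu\mapsto\nu(b_\ell(g))\,\mu]$$
have the same class in $\HH^1(G_\p,\Hom(\D\otimes\D,\D))$.
\end{Lem}
\begin{proof}
For linearly independent $v,w\in F_\p^2$ put
$$k(v,w)=\Phi_\ell(v)+\Phi_\ell(w)-\ell(\det(v,w)).$$
This is a continuous function on the complement of the diagonal in $\PP(F_\p)^2$, and
\begin{equation}\label{kernel}
k(g^{-1}v,g^{-1}w)-k(v,w)=b_\ell(g)(v)+b_\ell(g)(w)+\ell(\det g).
\end{equation}
If $f\in\St_\p$, then $f(w)-f(v)$ vanishes near the diagonal. So we may define $h\in\Hom(\D\otimes\D,\D)$ by
$$h(\mu\otimes\nu)(f)=\iint(f(w)-f(v))\,k(v,w)\,d\mu(v)\,d\nu(w).$$
The homomorphism $gh-h$ is given by the same integral with $k$ replaced by \eqref{kernel}. Functions of a single variable integrate to zero, as $\mu$ and $\nu$ have total mass zero. What remains is
\[(gh-h)(\mu\otimes\nu)(f)=\mu(b_\ell(g))\,\nu(f)-\nu(b_\ell(g))\,\mu(f).\qedhere\]
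\end{proof}

Let $x\in\HH^a_c(K^\p,\D)^\epsilon$ and $y\in\HH^b_c(K^\p,\D)^{\epsilon'}$. Taking the cup product of $x\cup y$ with the two classes of the lemma gives
\begin{equation}\label{swap}
x\cup c_\ell(y)=(-1)^b\,c_\ell(x)\cup y\quad\text{in }\HH_c^{a+b+1}(K^\p,\D)^{\epsilon\epsilon'}.
\end{equation}

\subsection{The pairing}
We now combine \eqref{swap} with Poincar\'e duality. In this subsection all cohomology groups are tensored with $\Q_p$, and $n=2q_0+s$.

The map $\partial'\colon\HH^n_c(X_{K^\p K_\p},\Q_p)^{\sgn}\to\HH_c^{n+1}(K^\p,\D)^{\sgn}$ is surjective, since $X_{K^\p I_\p}$ has dimension $n$. Its kernel consists of corestrictions of classes on which the Atkin--Lehner involution acts by $-1$. The involution preserves the orientation, so such classes have integral zero. Hence there is a unique linear form $\tr$ on $\HH_c^{n+1}(K^\p,\D)^{\sgn}$ such that $\tr\circ\,\partial'$ is integration over the orbifold $X_{K^\p K_\p}$.

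\begin{Thm}\label{duality}
The pairing
$$B\colon V^{i,\epsilon}\times V^{s-i,\bar\epsilon}\too\Q_p,\qquad B(x,y)=\tr(x\cup c_{\ord}(y)),$$
is perfect. For all $\ell$ it satisfies
$$B(L_\ell x,y)=B(x,L_\ell y)\quad\text{and}\quad B(x,y)=(-1)^{(q_0+i)(q_0+s-i)}B(y,x).$$
\end{Thm}
\begin{proof}
By Lemma \ref{basic} we may regard $x$ and $y$ as compactly supported classes, of degrees $a=q_0+i$ and $b=q_0+s-i$. Applying \eqref{swap} to $\ell$ and then to $\ord_\p$ we get
$$B(x,L_\ell y)=\tr(x\cup c_\ell(y))=(-1)^b\tr(c_{\ord}(L_\ell x)\cup y)=B(L_\ell x,y).$$
By \eqref{swap} and graded commutativity,
$$B(x,y)=(-1)^{b}(-1)^{(a+1)b}\tr(y\cup c_{\ord}(x))=(-1)^{ab}B(y,x).$$

It remains to prove perfectness. The first sequence of \eqref{tree} splits over $\Z_p$, so it stays exact after tensoring with $\D$. We map the resulting sequence to the second sequence of \eqref{tree}, using multiplication by $2$ on $\D$ and
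\begin{align*}
\D\otimes C^0\to C^1,&\qquad\mu\otimes f\mapsto[e\mapsto\mu(U_e)(f(o(e))+f(t(e)))],\\
\D\otimes C^1\to C^0,&\qquad\mu\otimes u\mapsto[v\mapsto\textstyle\sum_{o(e)=v}\mu(U_e)u(e)].
\end{align*}
The squares commute because $\sum_{o(e)=v}\mu(U_e)=0$. It follows that $2\,x\cup\partial u=\pm\partial'\cores(\ev(x)\cup u)$, and therefore
$$2\tr(x\cup\partial u)=\pm\int_{X_{K^\p I_\p}}\ev(x)\cup u.$$
The operators $T_\q$ are self-adjoint for the Poincar\'e pairing, so that pairing is perfect on $\pi$-parts. Since $\ev$, $\partial$ and $c_{\ord}$ are isomorphisms on $\pi$-parts, $B$ is perfect.
\end{proof}

\section{Euler characteristics}\label{eulersec}
This section is devoted to the following identity.

\begin{Thm}\label{euler}
If $s\ge1$, then $\prod_{i=0}^sP_\ell^{i,\epsilon}(X)^{(-1)^i}=1$ for all $\ell$ and $\epsilon$.
\end{Thm}

For imaginary quadratic $F$ this is contained in Theorem \ref{duality}. So we may fix a unit $u\in\OO^\ast$ of infinite order. After clearing denominators the identity is polynomial in $\ell$. It is unaffected by scaling $\ell$ or by adding a multiple of $\ord_\p$. The condition $\ell(u)\ne0$ defines a non-empty Zariski open set. Writing $\varpi=\varpi_\p$, we may therefore assume throughout the section that
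$$\ell(F_\p^\ast)\subseteq\Z_p,\qquad\ell(\varpi)=0,\qquad\ell(u)\neq0.$$
We fix $\epsilon$ and an open subgroup $K\subseteq K^\p$ such that $KK_\p$ is neat.

\subsection{Principal series}
We deform the space of all measures on $\PP(F_\p)$ in the two directions $\ell$ and $\ord_\p$. Put $\Lambda_0=\Z_p[[T]]$ and $\Lambda=\Z_p[[T,Y]]$, and let
$$\chi\colon F_\p^\ast\to\Lambda^\ast,\qquad\chi(a)=(1+T)^{\ell(a)}(1+Y)^{\ord_\p(a)}.$$
For a quotient $A$ of $\Lambda$ let $I_A$ be the module of continuous functions $f\colon F_\p^2-\{0\}\to A$ with $f(av)=\chi(a)^2f(v)$. The group $G_\p$ acts by $(gf)(v)=\chi(\det g)f(g^{-1}v)$. Let $M_A$ be the continuous $A$-dual of $I_A$.

Dividing by $(1+T)^{2\Phi_\ell}(1+Y)^{2\Phi_{\ord}}$ identifies $I_A$ with $C(\PP(F_\p),A)$. This identifies $M_A$ with the $A$-valued measures on $\PP(F_\p)$. An element $g$ then acts on measures by translation, followed by multiplication with
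\begin{equation}\label{factor}
(1+T)^{-2b_\ell(g)-\ell(\det g)}\,(1+Y)^{-2b_{\ord}(g)-\ord_\p(\det g)}.
\end{equation}
Let $\CC_A$ be the standard cochain complex computing $\HH^\ast(K,M_A)^\epsilon$. Its terms are products of copies of $A$, so they are compact and $A$-flat, and $\CC_A=\CC_\Lambda\otimes_\Lambda A$. The differentials are continuous, and $\T$ acts on the complex.

Let $\zeta$ be a root of unity of $p$-power order and let $\Lambda_\zeta=\Z_p[\zeta][[Y]]$ be the quotient of $\Lambda$ given by $T\mapsto\zeta-1$. Choose $m\ge1$ such that $\zeta^\ell$ is trivial on $1+\p^m\OO_\p$, and put $J=K_0(\p^m)\subseteq G_\p$. Let $\mathcal J$ be the compact induction from $J$ to $G_\p$ of the $\Z_p[\zeta]$-valued character $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\zeta^{\ell(a/d)}$. It carries the Hecke operator
$$U[g]=\sum_{b\bmod\p}[gt_b],\qquad t_b=\begin{pmatrix}\varpi&b\\0&1\end{pmatrix}.$$
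The following is the smooth rank one case of a resolution of Kohlhaase and Schraen \cite{KS}. We include a proof since we need it integrally.

\begin{Lem}\label{resolution}
Let $A$ be a $\Z_p[\zeta]$-algebra and $\alpha\in A^\ast$. Let $I(\alpha)$ be the module of locally constant functions defined like $I_A$, with the character $\zeta^\ell\alpha^{\ord_\p}$ in place of $\chi$. There is an exact sequence of $A[G_\p]$-modules
$$0\too\mathcal J\otimes A\xrightarrow{\,U-\alpha\,}\mathcal J\otimes A\too I(\alpha)\too0.$$
\end{Lem}
\begin{proof}
Let $\phi\in I(\alpha)$ be the function supported on $\{x/y\in\OO_\p\}$ with $\phi(x,1)=1$ for $x\in\OO_\p$. Then $J$ acts on $\phi$ through the above character, and $t_b\phi=\alpha\phi\cdot\one_{b+\varpi\OO_\p}$. So $[g]\mapsto g\phi$ defines a map which kills the image of $U-\alpha$. By iterating the formula for $t_b\phi$, its image contains all functions supported over $\OO_\p$. Being equivariant, the map is onto.

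Identify $G_\p/J$ with the non-backtracking paths of length $m$ in the tree. We orient them so that $g\phi$ is supported on the ball beyond the last edge, where its values are units. The operator $U$ moves a path one step forward in all possible ways. If $Uz=\alpha z$, then $z=\alpha^{-k}U^kz$ is supported arbitrarily far from a base vertex, so $z=0$. Modulo the image of $U-\alpha$, every element is equivalent to one supported on paths which point away from the base vertex and end at one and the same distance from it. The balls of such paths are disjoint. This gives exactness in the middle.
\end{proof}

Put $N_\zeta^j=\HH^j(K,\Hom_{\Z_p[\zeta]}(\mathcal J,\Z_p[\zeta]))^\epsilon$. This is the classical cohomology of level $KJ$ with nebentypus. It is finitely generated, it vanishes for large $j$, and
\begin{equation}\label{classical}
N^j_\zeta\otimes_{\Z_p[\zeta]}\C=\Hom_{G_\p}(\mathcal J,\mathcal H^{j,\epsilon})^K.
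\end{equation}
Decompose $N_\zeta^j=N_\zeta^{j,+}\oplus N_\zeta^{j,-}$ so that $U-1$ is topologically nilpotent on the first summand and invertible on the second. The next lemma is a form of Hida's control theorem (cf.~\cite{Hi2}).

\begin{Lem}\label{control}
There are $\T$-equivariant isomorphisms $\HH^{j+1}(\CC_{\Lambda_\zeta})\cong N_\zeta^{j,+}$ under which $Y$ acts as $U-1$. The module $\bigoplus_j\HH^j(\CC_\Lambda)$ is finitely generated over $\Lambda_0$.
\end{Lem}
\begin{proof}
Apply Lemma \ref{resolution} with $A=\Lambda_\zeta$ and $\alpha=1+Y$. The module $I(\alpha)$ is free, with dual $M_{\Lambda_\zeta}$. Dualizing, we get a long exact sequence
$$\cdots\to\HH^j(\CC_{\Lambda_\zeta})\to N^j_\zeta[[Y]]\xrightarrow{U-1-Y}N^j_\zeta[[Y]]\to\HH^{j+1}(\CC_{\Lambda_\zeta})\to\cdots.$$
The middle map is bijective on $N_\zeta^{j,-}[[Y]]$. On $N_\zeta^{j,+}[[Y]]$ it is injective, and $\sum n_kY^k\mapsto\sum(U-1)^kn_k$ identifies its cokernel with $N^{j,+}_\zeta$. This proves the first claim. Taking $\zeta=1$, we see that $\HH^j(\CC_\Lambda)/T$ embeds into $N_1^{j-1,+}$. The second claim now follows from Nakayama's lemma for compact modules.
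\end{proof}

Since $\Lambda_0$ and $\Lambda$ are regular, $\CC_\Lambda$ is a perfect complex over both rings. As its terms are flat, ordinary tensor products with it compute derived ones.

\subsection{Vanishing of traces}
Here we use the assumptions $s\geq1$ and $\ell(u)\neq0$.

\begin{Pro}\label{traces}
After tensoring over $\Lambda_0$ with $\Frac\Lambda_0$, the $\Lambda\otimes\T$-modules $\HH^{\mathrm{even}}(\CC_\Lambda)$ and $\HH^{\mathrm{odd}}(\CC_\Lambda)$ have isomorphic semisimplifications.
\end{Pro}
\begin{proof}
We first show that $U$ is nilpotent on the Eisenstein part of \eqref{classical} for all but finitely many $\zeta$. Suppose it has an eigenvalue $\alpha\ne0$ there. By Lemma \ref{resolution}, the Eisenstein cohomology has an irreducible subquotient with a $K$-fixed vector whose component at $\p$ is a quotient of $I(\alpha)$. Let $\eta$ be the Hecke character provided by (H2). Comparing cuspidal supports gives $\eta_\p=\zeta^{\pm\ell}$ on $\OO_\p^\ast$. Away from $\p$ the conductor of $\eta$ is bounded in terms of $K$, and $\eta_\infty$ lies in a finite set. So the relation $\prod_v\eta_v(u)=1$ confines $\zeta^{\ell(u)}$ to a finite set. As $\ell(u)\ne0$, this leaves finitely many $\zeta$.

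For every other $\zeta$, (H1) shows that $N_\zeta^{q_0+i,+}\otimes\C$ is a sum of $\binom si$ copies of a $\T[U]$-module independent of $i$. Now let $t\in\Lambda\otimes\T$. As an endomorphism of a perfect complex over $\Lambda_0$, it has an alternating trace in $\Lambda_0$, compatible with base change. We have $\sum_i(-1)^i\binom si=0$. So by Lemma \ref{control} this trace vanishes at $T=\zeta-1$ for infinitely many $\zeta$, and hence it is zero. In characteristic zero, traces determine semisimplifications.
\end{proof}

\subsection{The determinant of the complex}
Let $R=\Q_p[[T,Y]]$, the completed local ring of $\Lambda$ at $(T,Y)$. It is flat over $\Lambda$. The image of $R\otimes\T$ in the derived endomorphism ring of the perfect complex $\CC_\Lambda\otimes R$ is a finite commutative $R$-algebra, hence a product of local rings. So the maximal ideal $\mathfrak m$ generated by $T$, $Y$ and the $T_\q-\lambda_\q$ cuts out a direct summand. We represent this summand by a minimal complex $(Q^\bullet,d)$ of finite free $R$-modules. Thus $d\equiv0\bmod(T,Y)$, and
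$$\HH^j(Q)=(\HH^j(\CC_\Lambda)\otimes R)_{\mathfrak m},\qquad\overline Q^j:=Q^j/(T,Y)=\HH^j(K,M_{\Z_p})^\epsilon_\pi.$$
By Lemma \ref{control} the cohomology of $Q$ is $R$-torsion.

After choosing bases, such a complex has a determinant $\det Q\in(\Frac R)^\ast$. We recall two of its properties (see \cite{GKZ}, Appendix A).
\begin{enumerate}[(D1)]
\item The valuation of $\det Q$ at a height one prime $\mathfrak P$ is, up to sign, the alternating sum of the lengths of the $\HH^j(Q)_{\mathfrak P}$.
\item Suppose the bases split each $Q^j$ as $Q_1^j\oplus Q_2^j$, such that the blocks $d_j\colon Q_1^j\to Q_2^{j+1}$ of $d$ are invertible over $\Frac R$. Then $\det Q=\pm\prod_j\det(d_j)^{(-1)^j}$.
\end{enumerate}

\begin{Lem}\label{unit}
The determinant of $Q$ is a unit of $R$.
\end{Lem}
\begin{proof}
Fix $\mathfrak P$. On $\Lambda\otimes\T$-modules $N$ which are finitely generated over $\Lambda_0$, the length of $((N\otimes R)_{\mathfrak m})_{\mathfrak P}$ is a finite and additive function. It vanishes if $N$ is $\Lambda_0$-torsion. Indeed, $N\otimes R$ is then killed by a power of $T$ and by a monic polynomial in $\Lambda_0[Y]$, and no height one prime of $R$ contains both. Hence the function depends only on the semisimplification of $N\otimes\Frac\Lambda_0$. The claim follows from Proposition \ref{traces} and (D1).
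\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Consider the exact sequence $0\to\D\to M_{\Z_p}\to\Z_p\to0$ given by the total mass. Evaluation on the balls $U_e$ is defined on all of $M_{\Z_p}$. So the isomorphism $\ev$ of Lemma \ref{basic} factors through $\overline Q^j$. The long exact sequence therefore breaks up into short exact sequences
$$0\too V_K^{i,\epsilon}\too\overline Q^{\,q_0+i}\too W_K^{i,\epsilon}\too0.$$
Choose decompositions $Q^j=Q_1^j\oplus Q_2^j$ into free modules such that $Q_1^{q_0+i}$ lifts $V_K^{i,\epsilon}$. The blocks $d_j$ are square matrices, since $c_{\ord}$ is bijective.

Write $d\equiv T\beta+Y\beta'$ modulo $(T,Y)^2$. Then $\beta$ is the connecting homomorphism of
$$0\too M_{\Z_p}\xrightarrow{\ T\ }M_{\Lambda/(T^2,Y)}\too M_{\Z_p}\too0.$$
By \eqref{factor}, this extension is given by the cocycle sending $g$ to multiplication by $-2b_\ell(g)-\ell(\det g)$. If we restrict to $\D$ and then take total masses, the constant term drops out. Hence the map $V_K^{i,\epsilon}\to W_K^{i+1,\epsilon}$ induced by $\beta$ is $\pm2c_\ell$. In the same way $\beta'$ induces $\pm2c_{\ord}$, with the same sign. So the lowest homogeneous term of $\det(d_{q_0+i})$ is a non-zero constant times
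$$\det(Y+TL_\ell^{i,\epsilon})^k,\qquad k=\dim(\pi^{\p,\infty})^K\geq1.$$

In particular (D2) applies. Taking lowest homogeneous terms is multiplicative, so by Lemma \ref{unit} the rational function $\prod_i\det(Y+TL_\ell^{i,\epsilon})^{(-1)^ik}$ is constant. Put $T=-1$ and $Y=X$. Since the $P^{i,\epsilon}_\ell$ are monic, the theorem follows.
\end{proof}

\section{The extreme degrees}\label{extremesec}
The aim of this section is the following result.

\begin{Thm}\label{extreme}
For every $\ell$ and all sign characters $\epsilon,\epsilon'$ we have
$$\LI_\ell^{(s)}(\pi,\p)^\epsilon=\LI_\ell^{(0)}(\pi,\p)^{\epsilon'}.$$
\end{Thm}

By Theorem \ref{duality} the left hand side equals $\LI^{(0)}_\ell(\pi,\p)^{\bar\epsilon}$. This settles the totally complex case. In general it remains to compare two signs in the lowest degree. Following \cite{Ge2}, we factor the $L$-function of a quadratic base change. In contrast to the proof given there, we let $\p$ split in the quadratic extension. We also replace $p$-adic $L$-functions by Stickelberger elements with auxiliary tame ramification, in the style of Mazur and Tate \cite{MT}.

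\subsection{Stickelberger elements}\label{stick}
The constructions of this subsection will be applied both to $\pi$ and to a base change of it.

Let $S$ be a set of one or two primes above $p$ at which $\pi$ is Steinberg. Put $\St_S=\bigotimes_{v\in S}\St_v$ and $\D_S=\Hom(\St_S,\Z_p)$. Let $v\in S$, and apply \eqref{tree} one prime at a time as in Lemma \ref{basic}. We find that evaluation at the other prime induces isomorphisms
$$\HH_c^j(K^S,\D_S)^\epsilon_\pi\cong\HH_c^j(K^v,\D_v)^\epsilon_\pi,\qquad\HH_c^j(K^S,\D_{S-v})^\epsilon_\pi\cong\HH_c^j(K^v,\Z_p)^\epsilon_\pi.$$
They commute with cup products by the extension classes at $v$.

Fix $\epsilon$, and continuous homomorphisms $\ell_v\colon F_v^\ast\to\Z_p$ for $v\in S$ such that $\LI_v:=\LI^{(0)}_{\ell_v}(\pi,v)^\epsilon$ lies in $\Z_p$. Choose $x\in\HH_c^{q_0}(K^S,\D_S)^\epsilon$ whose image spans the $\pi$-part. After multiplying $x$ by a power of $p$ we have, in integral cohomology,
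\begin{equation}\label{integral}
x\cup b_{\ell_v}=\LI_v\cdot x\cup b_{\ord_v}\qquad(v\in S).
\end{equation}

Put $\mathcal S=\St_S\otimes\Z[G(\A^{S,\infty})/K^S]$, a restricted tensor product of local modules $\mathcal S_v$. For $v\in S$ we identify $\mathcal S_v$ with the locally constant functions of compact support on $F_v$. Let $\Gamma\subseteq F^\ast$ be a complement to the roots of unity, embedded in $G(F)$ by $a\mapsto\diag(a,1)$. Evaluating $x$ at the divisor $(0)-(\infty)$ gives a class
$$\kappa\in\HH^{q_0-1}(\Gamma,\Hom(\mathcal S,\Z_p)(\epsilon)).$$
Let $\mathcal I$ be the group of fractional ideals, and $\mathcal I^S$ that of the ring of $S$-integers. Dirichlet's unit theorem and Shapiro's lemma provide fundamental classes
$$\vartheta\in\HH_{q_0-1}(\Gamma,\Z[\mathcal I]),\qquad\vartheta^S\in\HH_{q_0-1+|S|}(\Gamma,\Z[\mathcal I^S]),$$
each a sum over the respective class group.

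Let $A$ be a $\Z_p$-algebra and $\Psi\colon\A^\ast/F^\ast\to A^\ast$ a locally constant character with $\Psi_\infty=\epsilon$. Let finite ideles act on $\mathcal S\otimes A$ by $a\star\phi=\Psi(a)\diag(a,1)\phi$. A \emph{test vector} is a pure tensor $\phi=\otimes\phi_v$ fixed by all local units for this action. It defines an equivariant map $\Z[\mathcal I]\to\mathcal S\otimes A$, $[a]\mapsto a\star\phi$. On $\Gamma$ the action $\star$ is the usual one twisted by $\epsilon$. So we can put
$$\Theta(\Psi,\phi)=\langle\kappa,\phi_\ast\vartheta\rangle\in A.$$

For $A=\C$ this is the usual modular symbol. Indeed, $x$ defines a non-zero equivariant map $\mathcal S\otimes\C\to\pi^\infty$, which is a tensor product of local maps. The number $\Theta(\Psi,\phi)$ is the integral along the diagonal torus, against $\Psi$, of the Eichler--Shimura form attached to the image of $\phi$. Unfolding gives the classical formula
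\begin{equation}\label{birch}
\Theta(\Psi,\phi)=C\cdot L(\tfrac12,\pi\otimes\Psi)\prod_{v\nmid\infty}Z_v,\qquad
Z_v=\frac{\int_{F_v^\ast}W_{\phi_v}(\diag(a,1))\Psi_v(a)\,d^\ast a}{L(\frac12,\pi_v\otimes\Psi_v)}.
\end{equation}
Here $W_{\phi_v}$ is the image of $\phi_v$ in the Whittaker model for the standard additive character, and $\OO_v^\ast$ has volume one. We normalize so that $Z_v=1$ for unramified data. The constant $C$ is independent of $\Psi$ and $\phi$. It is non-zero, because the archimedean integrals are explicit non-zero Gamma factors (see \cite{Hi} and \cite{De}).

Now fix a finite order Hecke character $\chi$ with $\chi_\infty=\epsilon$ and $\chi_v=1$ for $v\in S$. Let $\mathfrak o$ be the ring of integers of a finite extension of $\Q_p$ containing its values. Let $\Sigma$ be a finite set of places which contains those above $p\infty$ and those at which $\pi$, $\chi$ or $F/\Q$ ramify. For each finite $v\in\Sigma-S$ fix a local test vector $\phi_v\in\mathcal S_v\otimes\mathfrak o$ for $\chi_v$ with $Z_v\neq0$. To find one, take a translate of the newvector with non-zero zeta integral and sum over $\OO_v^\ast$ modulo a small subgroup.

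Let $w\geq1$ and $n\geq2$ be integers, $\Delta=(\Z/p^n)^2$, and $\mathcal Q$ a finite set of primes outside $\Sigma$. Suppose $\psi\colon\A^\ast/F^\ast\to\Delta$ is a continuous homomorphism such that
\begin{equation}\label{admissible}
\begin{gathered}
\psi_v=(w\ord_v,w\ell_v)\ \text{ for }v\in S,\qquad\psi_v=0\ \text{ for }v\in\Sigma-S,\\
\psi\text{ is unramified outside }\Sigma\cup\mathcal Q.
\end{gathered}
\end{equation}
Put $\Psi=\chi\cdot[\psi]$, with values in $\mathfrak o[\Delta]^\ast$. Complete the fixed vectors $\phi_v$ to a test vector by
$$\phi_v=\Psi_v\one_{\OO_v^\ast}\quad(v\in S),\qquad
\phi_\q=\sum_{a\in(\OO/\q)^\ast}\Psi_\q(a)\left[\begin{pmatrix}1&a/\varpi_\q\\0&1\end{pmatrix}K_\q\right]\quad(\q\in\mathcal Q),$$
and $\phi_v=[K_v]$ at the remaining primes. The Stickelberger element is
$$\theta=\Theta(\Psi,\phi)\in\mathfrak o[\Delta].$$
We also put $\theta^\circ=\Theta(\chi,\phi^\circ)\in\mathfrak o$. Here $\phi_v^\circ=\one_{\varpi_v\OO_v}$ for $v\in S$, and otherwise $\phi_v^\circ$ is the image of $\phi_v$ under the augmentation.

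\begin{Lem}\label{value}
There is a constant $C^\circ\neq0$, independent of $n$, $\mathcal Q$ and $\psi$, such that
$$\theta^\circ=C^\circ\cdot L(\tfrac12,\pi\otimes\chi)\prod_{\q\in\mathcal Q}(\lambda_\q\chi(\q)-\chi(\q)^2-1).$$
\end{Lem}
\begin{proof}
We apply \eqref{birch}. For $v\in S$ the vector $\phi^\circ_v$ is a diagonal translate of the newvector, so $Z_v\neq0$. For $\q\in\mathcal Q$ the function $W_{\phi^\circ_\q}(\diag(a,1))$ is the spherical one multiplied by $\mathcal N(\q)\one_{\varpi_\q\OO_\q}(a)-1$. Hence
\[Z_\q=\mathcal N(\q)-1-\mathcal N(\q)L(\tfrac12,\pi_\q\otimes\chi_\q)^{-1}=\lambda_\q\chi(\q)-\chi(\q)^2-1.\qedhere\]
\end{proof}

Map $\mathfrak o[\Delta]$ to $A_n=(\mathfrak o/p^{n-1})[t_1,t_2]/(t_1,t_2)^3$ by sending the two standard generators of $\Delta$ to $1+t_1$ and $1+t_2$. Let $\mathfrak a=(t_1,t_2)$. The following leading term formula is proved by the method of Spie\ss~(cf.~\cite{Sp}, and \cite{DS}, \cite{BG} for versions at finite level).

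\begin{Lem}\label{leading}
In $A_n$ we have
$$\theta\equiv\pm w^{|S|}\,\theta^\circ\prod_{v\in S}(t_1+\LI_vt_2)\pmod{\mathfrak a^{|S|+1}}.$$
\end{Lem}
\begin{proof}
For $v\in S$ let $\tau_v$ be the $1$-cocycle of $F_v^\ast$ with values in $\Z[F_v^\ast/\OO_v^\ast]$ which vanishes on units and sends $\varpi_v$ to $[1]$. We have
$$\Big(\bigcup_{v\in S}\tau_v\Big)\cap\vartheta^S=\pm\vartheta.$$
Indeed, $\vartheta^S$ is the fundamental class of $\Gamma\backslash(\R^{q_0-1}\times\R^S\times\mathcal I^S)$, and the cup product is dual to the submanifold obtained by replacing $\R^S$ with $\Z^S$. Therefore
\begin{equation}\label{cap}
\theta=\pm\Big\langle\kappa\cup\bigcup_{v\in S}z_v,\ \phi^S_\ast\vartheta^S\Big\rangle,
\end{equation}
where $\phi^S=\otimes_{v\notin S}\phi_v$, and $z_v=(\phi_v)_\ast\tau_v$ is the cocycle $a\mapsto\Psi_v\cdot(\one_{\OO_v}-\one_{a\OO_v})$.

Subtracting the coboundary $a\mapsto\one_{\OO_v}-a\star\one_{\OO_v}$, we may replace $z_v$ by
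$$a\longmapsto(\Psi_v-1)(\one_{\OO_v}-\one_{a\OO_v})+(\Psi_v(a)-1)\one_{a\OO_v}.$$
This cocycle has values in $\St_v\otimes\mathfrak a$. By \eqref{torus} it is congruent to $w(t_1b_{\ord_v}+t_2b_{\ell_v})$ modulo $\mathfrak a^2$. Thus $\theta\in\mathfrak a^{|S|}$, and modulo $\mathfrak a^{|S|+1}$ we may replace $\phi^S$ by $\phi^{\circ,S}$. Using \eqref{integral} we get
$$\theta\equiv\pm w^{|S|}\prod_{v\in S}(t_1+\LI_vt_2)\cdot\Big\langle\kappa\cup\bigcup_{v\in S}b_{\ord_v},\ \phi^{\circ,S}_\ast\vartheta^S\Big\rangle.$$
By \eqref{torus} again, the restriction of $b_{\ord_v}$ to the torus is $(\phi_v^\circ)_\ast\tau_v$. So the last pairing equals $\pm\theta^\circ$, by the analogue of \eqref{cap}.
\end{proof}

\subsection{Auxiliary characters}
We fix two different sign characters $\epsilon_1,\epsilon_2$ and choose the data needed to compare them.

Let $m$ be a prime not dividing $2p(p^2-1)$, and let $\chi_0$ be a Hecke character of order $m$ which is trivial at $\p$. The central character of $\pi\otimes\chi_0$ has order $m$, so this representation is not self-contragredient. Friedberg and Hoffstein prove that a cuspidal representation of $GL_2(\A)$ which is not self-contragredient has quadratic twists with non-zero central value, and that the twisting character may be prescribed at any finite set of places (\cite{FH}, Theorem A). So there are quadratic characters $\eta_1,\eta_2$, trivial at $\p$, such that $\chi_j=\chi_0\eta_j$ satisfies
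$$\chi_{j,\infty}=\epsilon_j,\qquad L(\tfrac12,\pi\otimes\chi_j)\ne0\qquad(j=1,2).$$
Let $E/F$ be the quadratic extension cut out by $\eta_1\eta_2$. The prime $\p$ splits in $E$ into $\p_1$ and $\p_2$. Choose $\Sigma$ as in Section \ref{stick} for both $\chi_1$ and $\chi_2$, and so large that the ring $\OO_\Sigma$ of $\Sigma$-integers is principal. Call a prime $\q\notin\Sigma$ \emph{good} if it splits in $E$ and $\chi_0(\q)\ne1$. Let $w$ be the number of roots of unity in $E$.

\begin{Lem}\label{characters}
Let $S=\{\p\}$ and let $\ell\colon F_\p^\ast\to\Z_p$ be a continuous homomorphism. For every $n$ there are a finite set $\mathcal Q$ of good primes and a homomorphism $\psi$ satisfying \eqref{admissible}.
\end{Lem}
\begin{proof}
We construct the second component of $\psi$; the first is the case $\ell=\ord_\p$. The idele class group is the quotient of $\prod_{v\in\Sigma}F_v^\ast\times\prod_{\q\notin\Sigma}\OO_\q^\ast$ by $\OO_\Sigma^\ast$. So we have to write $w\ell\colon\OO_\Sigma^\ast\to\Z/p^n$ as a finite sum of homomorphisms factoring through groups $(\OO/\q)^\ast$ with $\q$ good. By duality for finite abelian groups, it suffices to show that $w\ell(a)\equiv0\bmod p^n$ whenever $a\in\OO_\Sigma^\ast$ is a $p^n$-th power modulo every good prime.

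Put $E_n=E(\mu_{p^n})$ and $E_n'=E_n(a^{1/p^n})$. The degree of the Galois extension $E_n'/F$ is prime to $m$. By Chebotarev's theorem, every element of $\mathrm{Gal}(E_n'/E_n)$ is therefore a Frobenius element at a good prime. Such a prime splits completely in $E_n$, hence in $E'_n$. Thus $a$ is a $p^n$-th power in $E_n$, and its class in $E^\ast/E^{\ast p^n}$ lies in $\HH^1(\mathrm{Gal}(E_n/E),\mu_{p^n})$. The Galois group is abelian, so this cohomology group is killed by $g-1$ for every $g$, and hence by $w$. So $a^w$ is a $p^n$-th power in $E\subseteq F_\p$.
\end{proof}

\subsection{Base change}
\begin{proof}[Proof of Theorem \ref{extreme}]
We must show that the two numbers $\LI_j=\LI_\ell^{(0)}(\pi,\p)^{\epsilon_j}$ agree.

Let $\pi_E$ be the base change of $\pi$ to $E$ (see \cite{La}). It is Steinberg at $\p_1$ and $\p_2$, hence cuspidal, and it satisfies the assumptions of Section \ref{setup}. Put $\chi_E=\chi_1\circ N_{E/F}=\chi_2\circ N_{E/F}$ and $\epsilon_E=\chi_{E,\infty}$. The non-trivial automorphism of $E/F$ fixes $\pi_E$ and $\epsilon_E$. It interchanges $\p_1$ and $\p_2$, compatibly with the identifications $E_{\p_j}=F_\p$. By transport of structure (cf.~\cite{Ge2}),
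$$\LI_E:=\LI_\ell^{(0)}(\pi_E,\p_1)^{\epsilon_E}=\LI_\ell^{(0)}(\pi_E,\p_2)^{\epsilon_E}.$$
We scale $\ell$ so that its values and the numbers $\LI_1,\LI_2,\LI_E$ lie in $\Z_p$.

We apply Section \ref{stick} to $(\pi,\chi_1)$ and $(\pi,\chi_2)$ with $S=\{\p\}$, and to $(\pi_E,\chi_E)$ with $S=\{\p_1,\p_2\}$ and the places above $\Sigma$. The classes $x$ and the vectors at the bad places are fixed once and for all. Given $n$, take $\mathcal Q$ and $\psi$ from Lemma \ref{characters}. Over $E$ use the primes above $\mathcal Q$ and $\psi\circ N_{E/F}$. We obtain $\theta_1,\theta_2,\theta_E\in\mathfrak o[\Delta]$.

Evaluate these elements at a character of $\Delta$ and use \eqref{birch}. The $L$-value for $\theta_E$ is the product of those for $\theta_1$ and $\theta_2$. Every $v\in\mathcal Q\cup\{\p\}$ splits in $E$. The local data at the two places above $v$ are identical to those of $\theta_1$ and $\theta_2$ at $v$, so these local factors match. The factors at and above $\Sigma-\{\p\}$ are fixed non-zero constants, and all other factors equal $1$. Hence, after enlarging $\mathfrak o$ once, there are non-zero $a,b\in\mathfrak o$ independent of $n$ with
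$$a\,\theta_E=b\,\theta_1\theta_2.$$
By Lemma \ref{leading} this gives a congruence of quadratic forms
$$\pm aw^2\theta_E^\circ\,(t_1+\LI_Et_2)^2\equiv bw^2\theta_1^\circ\theta_2^\circ\,(t_1+\LI_1t_2)(t_1+\LI_2t_2)\pmod{p^{n-1}}.$$
Comparing the coefficients of $t_1^2$, we deduce
\begin{equation}\label{final}
bw^2\theta_1^\circ\theta_2^\circ\left((t_1+\LI_Et_2)^2-(t_1+\LI_1t_2)(t_1+\LI_2t_2)\right)\equiv0\pmod{p^{n-1}}.
\end{equation}

If $\q$ is good, then $\chi_j(\q)$ is a primitive $m$-th root of unity up to sign. As $m\nmid p(p^2-1)$, its reduction does not lie in $\mathbb F_{p^2}$. Since $\lambda_\q\in\Z$, the factors at $\mathcal Q$ in Lemma \ref{value} are therefore $p$-adic units. So $\theta_1^\circ\theta_2^\circ$ is non-zero, and its valuation is independent of $n$. Letting $n\to\infty$ in \eqref{final} gives
$$(t_1+\LI_1t_2)(t_1+\LI_2t_2)=(t_1+\LI_Et_2)^2,$$
and thus $\LI_1=\LI_2$.
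\end{proof}

\section{Independence of the degree}\label{mainsec}
We now put the three relations together. Let $\tilde\T=\bigoplus\tilde\T_i$ be the global derived Hecke algebra of \cite{Ge}, Section 4.3, formed with the sign under consideration. It is shown there that each $c_\ell$ commutes with $\tilde\T_i$ up to the sign $(-1)^i$. Consequently $L_\ell$ acts on $\tilde\T_i\cdot V^{0,\epsilon}$ by the scalar $\LI_\ell^{(0)}(\pi,\p)^\epsilon$ (see the proofs of Main Lemma 4.1 and Theorem 4.8 of \cite{Ge}). This fact enters only in part (c) below.

\begin{Thm}\label{main}
Let $\ell\colon F_\p^\ast\to\Q_p$ be a continuous homomorphism, and let $\LI$ be the common value of the invariants in Theorem \ref{extreme}.
\begin{enumerate}[(a)]
\item If $s\le2$, then $P_\ell^{i,\epsilon}(X)=(X-\LI)^{\binom si}$ for all $i$ and $\epsilon$. In particular, Conjectures (I) and (III) hold.
\item If $s\le1$ or $[F:\Q]\le4$, then $L_\ell^{i,\epsilon}=\LI$ for all $i$ and $\epsilon$. In other words, Conjectures (I)--(IV) hold.
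\item Let $s$ be arbitrary. If $V^{i,\epsilon}=\tilde\T_i\cdot V^{0,\epsilon}$ for all $\epsilon$ and all $i<s/2$, then the conclusion of (a) holds. If this is true for all $i\le s/2$, then the conclusion of (b) holds.
\end{enumerate}
\end{Thm}
\begin{proof}
Call a degree $i$ scalar if $L_\ell^{i,\epsilon}=\LI$ for all $\epsilon$. The degrees $0$ and $s$ are scalar by Theorem \ref{extreme}, which settles the case $s\le1$. By Theorem \ref{duality}, the degree $i$ is scalar if and only if $s-i$ is.

Suppose that $s\geq2$ and that all $i<s/2$ are scalar. Then all $i\ne s/2$ are scalar. If $s$ is even, Theorem \ref{euler} forces the remaining polynomial $P_\ell^{s/2,\epsilon}$ to be a power of $X-\LI$. For $s=2$ the supposition holds, and we get (a). Combined with the fact recalled above, the same argument gives (c).

For (b) it remains to treat $r=0$ and $s=2$. There is only the trivial sign, and $V^1$ is a plane in cohomological degree $3$. By Theorem \ref{duality} the form $B$ on $V^1$ is non-degenerate and alternating, and
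$$B(L_\ell x,x)=B(x,L_\ell x)=-B(L_\ell x,x).$$
So $L_\ell x$ is a multiple of $x$ for every $x$, which means that $L_\ell$ is a scalar. By (a) this scalar is $\LI$.
\end{proof}

\begin{Rem}
For $s=3$ our relations give $P_\ell^{1,\epsilon}=P_\ell^{2,\epsilon}=P_\ell^{1,\bar\epsilon}$, but they do not link this polynomial to $\LI$. The proof of Theorem \ref{euler} uses only that $\sum_i\binom siz^i$ vanishes at $z=-1$. We do not know how to exploit the higher order of vanishing, since the corresponding weighted traces need not vary analytically with the weight.
\end{Rem}

\end{document}
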